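\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Local dimensions beyond finite type]{Local dimensions of self-similar measures beyond finite type -- The decreasing part of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the self-similar measure given by contractions $S_j(x)=\varrho x+d_j$ and arbitrary positive probabilities, and suppose that its support has dimension less than one. We carry out the multifractal analysis of $\mu$, including the decreasing part of the spectrum, without assuming finite type or weak separation.

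We require that $\varrho$ has no Galois conjugate of modulus one and that the system of differences is exponentially separated. The second condition is automatic for algebraic parameters, and exact overlaps are allowed. We prove that on an explicit set of full measure the local dimensions form a closed interval and the multifractal formalism holds at every exponent. If there are no exact overlaps this is true on the whole support, and the $L^q$-spectrum equals $\log\sum p_j^q/\log\varrho$ for every real $q$.

We finish with examples. These include the digits $\{0,1,3\}$ with any rational ratio between $1/4$ and $1/3$, and all irrational projections of self-similar measures on square grids whose support has dimension less than one.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the local dimensions of equicontractive self-similar measures on the line whose overlaps need not be of finite type. Under the open set condition the answer is classical \cite{AP,CM}. The local dimensions fill a closed interval, and the dimension of each level set is given by the Legendre transform of the $L^q$-spectrum. This is the multifractal formalism. Positive $q$ govern the increasing part of the spectrum and negative $q$ the decreasing part.

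With overlaps the formalism can fail in the decreasing part, as Hu and Lau \cite{HL} found. For measures of finite type, in the sense of Ngai and Wang \cite{NW}, much of it can be recovered by discarding a small set. Extending \cite{HHM}, Hare, Hare and Ng \cite{HHN} showed, under a mild technical assumption, that the local dimensions at the truly essential points form a closed interval. Under the weak separation condition, Feng and Lau \cite{FL} proved the full formalism for the restriction of the measure to a suitable ball; see also Rutar \cite{Ru}. These results rest on the fact that a ball meets only boundedly many distinct cylinders of its own size.

Without that property, progress has mostly concerned $q\geq0$. Feng \cite{F07,F12} proved the formalism at points of differentiability $q\geq1$ in general, and on the whole increasing part under asymptotically weak separation. Building on work of Hochman \cite{Ho}, Shmerkin \cite{Sh} computed the $L^q$-spectrum for $q>1$ under exponential separation, and Barral and Feng \cite{BF} did so for $0\leq q\leq1$. The dimension of the measure itself is now known with no separation at all \cite{KK,OA}.

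The decreasing part poses a different problem. One needs many points at which the measure is small, so one must show that a typical light cylinder is not covered by a heavier one, although the heavier cylinders are exponentially more numerous. A subexponential bound on the number of overlapping cylinders does not settle this, since one heavy neighbour is enough. B\'ar\'any, Simon and \'Spiewak \cite{BSS} used transversality to obtain the full spectrum for Lebesgue almost every choice of translations, when the similarity dimension is less than one. They point out that the methods of Hochman and Shmerkin had not reached this range. We know of no earlier result that reaches it for a general class of explicitly given systems without weak separation.

Here we prove such a result for the maps $S_j(x)=\varrho x+d_j$ when the self-similar set $K$ has dimension less than one. We make two arithmetic assumptions, stated in Section \ref{sec:prelim}. The first is that $\varrho$ has no conjugate of modulus one; every rational or transcendental $\varrho$ qualifies. The second is exponential separation of differences, which permits exact overlaps. Our main result, Theorem \ref{thm:main}, says that for all probabilities the formalism holds at every exponent on an explicit set of full measure, which we call the principal set. In particular, the local dimensions at principal points form a closed interval. If there are no exact overlaps, nothing has to be discarded. The dimension spectrum, and the $L^q$-spectrum for all real $q$, are then the same as under the open set condition (Corollary \ref{cor:free}).

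The main new ingredient is in Section \ref{sec:cut}. Because $\dim_HK<1$, there are words whose cylinders lie to the left of all their algebraic neighbours. A counting argument with these words shows, roughly, that algebraically related translates of $K$ can cover $K$ only if their cylinders line up with those of $K$ at nearly every level. In Section \ref{sec:typical} we combine this with Shmerkin's theorem, applied to an auxiliary measure on $K-K$, to show that near a typical point of any positive Bernoulli measure only exact overlaps affect the local dimension of $\mu$. The spectrum is computed in Section \ref{sec:main}.

In Section \ref{sec:examples} we check the separation assumption. It holds for all algebraic parameters, for all systems of three maps with an algebraic ratio, and, for fixed digits, for all $\varrho$ outside a set of dimension zero. We also show that neither the hypothesis $\dim_HK<1$ nor the restriction to the principal set can be dropped from Theorem \ref{thm:main}. Unlike \cite{BSS}, we do not treat unequal contraction ratios.

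\section{Notation and Preliminary Results}\label{sec:prelim}

\subsection{Self-similar measures and their spectra}

Let $S_j(x)=\varrho x+d_j$ for $j\in\A=\{0,\dots,m\}$, where $m\geq1$, $0<\varrho<1$ and $0=d_0<\dots<d_m$. Put $D=\{d_0,\dots,d_m\}$. We rescale so that the self-similar set $K$ has convex hull $[0,1]$. Given probabilities $p_j>0$, let $\mu=\sum p_j\,\mu\circ S_j^{-1}$ be the self-similar measure and let $p_*=\min p_j$.

For a word $u=u_1\cdots u_n$ we write $|u|=n$, $u|j=u_1\cdots u_j$ and $u(i,j]=u_{i+1}\cdots u_j$. We put $S_u=S_{u_1}\circ\dots\circ S_{u_n}$, $p_u=p_{u_1}\cdots p_{u_n}$ and
\[
y(u)=S_u(0)=\sum_{i=1}^nd_{u_i}\varrho^{i-1},\qquad Y_n=\{y(u):u\in\A^n\}.
\]
Then $0\in Y_n\subseteq Y_{n+1}\subseteq K$. For an infinite word $\omega$, let $\pi(\omega)=\lim y(\omega|n)$. The system has \emph{no exact overlaps} if $y$ is injective on each $\A^n$.

Let $\mu_n=\sum_{u\in\A^n}p_u\delta_{y(u)}$, and write $\mu_n(y)$ for the mass of the point $y$. For Borel sets $X$,
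\begin{equation}\label{eq:ss}
\mu(X)=\sum_{y\in Y_n}\mu_n(y)\,\mu\bigl(\varrho^{-n}(X-y)\bigr).
\end{equation}
The \emph{weight} of $u$ is $P(u)=\mu_{|u|}(y(u))$. With $B(x,r)=[x-r,x+r]$, we have
\begin{equation}\label{eq:P}
p_*^{|u|}\leq P(u)\leq1,\qquad P(uv)\geq P(u)P(v),\qquad \mu(B(x,\varrho^{|u|}))\geq P(u)
\end{equation}
for $x\in S_u(K)$.

The \emph{local dimension} $\dim_{loc}\mu(x)$ is the limit of $\log\mu(B(x,r))/\log r$ as $r\to0$. The upper and lower limits are denoted $\overline{\dim}_{loc}\mu(x)$ and $\underline{\dim}_{loc}\mu(x)$. We put
\[
K(\alpha)=\{x\in K:\dim_{loc}\mu(x)=\alpha\}.
\]
For $X\subseteq K$ and $q\in\R$, let $\Theta_X(q,r)=\sup\sum_i\mu(B(x_i,r))^q$, the supremum being over families of disjoint balls with centres $x_i\in X$. The \emph{$L^q$-spectrum} of $\mu$ is
\[
\tau_\mu(q)=\liminf_{r\to0}\frac{\log\Theta_K(q,r)}{\log r},
\]
and it is defined in the same way for any compactly supported measure. The \emph{Legendre transform} of a concave function $\tau$ is $\tau^*(\alpha)=\inf_{q\in\R}(q\alpha-\tau(q))$.

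\begin{definition}\label{def:hyp}
We call $\varrho$ \textbf{hyperbolic} if it is transcendental, or is algebraic with no Galois conjugate of modulus one.

We say that the system has \textbf{exponentially separated differences} if there is $c>0$ such that, for infinitely many $n$, distinct points of $Y_n-Y_n$ are at distance at least $c^n$.
\end{definition}

\textbf{Standing assumptions:} Until the end of Section \ref{sec:main}, $\varrho$ is hyperbolic, the system has exponentially separated differences, and $s=\dim_HK<1$.

\subsection{Carries}

Finite type asks that overlapping cylinders occupy only finitely many relative positions. We have no such property, but it survives for the positions that occur inside an exact identity. The case $\ell=0$ of the next lemma is familiar from the theory of numeration systems; see \cite{Fr}.

\begin{lemma}\label{lem:carry}
For each finite $E\subseteq\R$ there are a finite set $C(E)$ and a constant $M>0$ with the following property. Suppose that $e_1,\dots,e_n\in E$ and that $g=\varrho^{-n}\sum_{i\leq n}e_i\varrho^{i-1}$ is a sum of at most $\ell$ elements of $E$, where $\ell=0$ means $g=0$. Then
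\[
\xi_j=\varrho^{-j}\sum_{i\leq j}e_i\varrho^{i-1}\in C(E)\qquad\text{for }0\leq j\leq n-M\log(\ell+1).
\]
\end{lemma}

\begin{proof}
Taking coordinates in the $\mathbb{Q}(\varrho)$-span of $E$ and clearing denominators, we can assume $E\subseteq\mathbb{Z}[\varrho]$. We have two expressions for $\xi_j$:
\[
\xi_j=\sum_{i\leq j}e_i\varrho^{i-1-j}=\varrho^{n-j}g-\sum_{j<i\leq n}e_i\varrho^{i-1-j}.
\]
Suppose $\varrho$ is transcendental. By the first expression, $\xi_j$ is a Laurent polynomial in $\varrho$ with bounded integer coefficients and degree bounded above. By the second, it has no negative powers. This leaves finitely many possibilities.

Suppose $\varrho$ is algebraic and let $v$ be a place of $\mathbb{Q}(\varrho)$. If $|\varrho|_v=1$, then $v$ is non-archimedean by hyperbolicity, and $|\xi_j|_v\leq1$. There are only finitely many other places. If $|\varrho|_v>1$, the first expression bounds $|\xi_j|_v$. If $|\varrho|_v<1$, the second does, because $|\varrho|_v^{n-j}\ell\leq1$ when $M$ is large enough. So $\xi_j$ has bounded height and lies in a finite subset of $\mathbb{Q}(\varrho)$.
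\end{proof}

\textbf{Notation:} From now on $C=C(D+D-D-D)$. Note that $0\in C$.

The case $\ell=0$ gives the following fact.
\begin{equation}\label{eq:finone}
(y,y')\mapsto y+\varrho^ny'\ \text{ is at most $|C|$-to-one on }(Y_n-Y_n)\times(Y_{n'}-Y_{n'}).
\end{equation}
In particular, if $X$ and $X'$ are independent random variables with values in these two sets, then the largest atom of $X+\varrho^nX'$ is at most $|C|$ times the product of their largest atoms.

\subsection{Consequences of Shmerkin's theorem}

Let $0<\lambda<1$ and let $X_1,X_2,\dots$ be independent, identically distributed real random variables taking finitely many values. Write $\theta$ for the law of $\sum_{i\geq1}X_i\lambda^{i-1}$ and $\theta_k$ for the law of the sum of the first $k$ terms. The following result involves no separation hypothesis.

\begin{theorem}[Shmerkin {\cite[Prop. 5.2]{Sh}}]\label{thm:Sh}
Suppose that $X_1$ is not constant, $q>1$, $\tau_\theta$ is differentiable at $q$ and $\tau_\theta(q)<q-1$. Then for every positive integer $R$,
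\[
\lim_{k\to\infty}\frac{\log\sum_J\theta_k(J)^q}{k\log\lambda}=\tau_\theta(q),
\]
where $J$ runs over a partition of $\R$ into intervals of length $\lambda^{Rk}$.
\end{theorem}

\begin{proposition}\label{prop:frost}
Let $\lambda=\varrho^L$. Suppose that $X_1$ takes values in $Y_L-Y_L$ and that its largest atom is at most $\lambda^\gamma/|C|$, where $\gamma\leq1$. Then, uniformly in $x$, both $\theta(B(x,4\lambda^k))$ and $\theta_k(B(x,4\lambda^k))$ are at most $\lambda^{\gamma k}e^{o(k)}$.
\end{proposition}

\begin{proof}
We can assume $\gamma>0$. The atoms of $\theta_k$ lie in $Y_{kL}-Y_{kL}$, and by \eqref{eq:finone} they have mass at most $\lambda^{\gamma k}$. The sets $Y_n-Y_n$ increase with $n$. So the separation assumption gives $R$ such that, for infinitely many $k$, these atoms are more than $\lambda^{Rk}$ apart. For such $k$ we have $\sum_J\theta_k(J)^q\leq\lambda^{\gamma k(q-1)}$.

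By Theorem \ref{thm:Sh} and since $\gamma\leq1$, we get $\tau_\theta(q)\geq\gamma(q-1)$ at each point of differentiability $q>1$. These points are dense, as $\tau_\theta$ is concave. Since $\sup_x\theta(B(x,r))^q\leq r^{\tau_\theta(q)-o(1)}$, letting $q\to\infty$ gives $\sup_x\theta(B(x,r))\leq r^{\gamma-o(1)}$. The bound for $\theta_k$ follows because the tail of the series is $O(\lambda^k)$.
\end{proof}

This is the only place where the separation assumption is used. The next deduction follows Barral and Feng \cite[Thm. 1.3]{BF}.

\begin{lemma}\label{lem:count}
We have $|Y_L|\leq|C|\varrho^{-sL}$ for all $L$, and
\[
\Lambda(n):=\max_x|Y_n\cap B(x,2\varrho^n)|=e^{o(n)}.
\]
\end{lemma}

\begin{proof}
Let $X_1$ be uniform on $Y_L$, let $\lambda=\varrho^L$, and define $\gamma$ by $\lambda^\gamma=|C|/|Y_L|$. Since $\theta$ is supported on $K$, Proposition \ref{prop:frost} and the mass distribution principle give $\min(\gamma,1)\leq s<1$. Hence $\gamma\leq s$, which is the first claim.

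Each point of $Y_{kL}$ has $\theta_k$-mass at least $|Y_L|^{-k}$, so the proposition also gives $\Lambda(kL)\leq|C|^ke^{o(k)}$. As the sets $Y_n$ increase, $\limsup n^{-1}\log\Lambda(n)\leq L^{-1}\log|C|$. Now let $L\to\infty$.
\end{proof}

\section{Extremal Words and Cut Words}\label{sec:cut}

The results of this section concern the maps only, and not the probabilities.

\subsection{Extremal words}

\begin{definition}
Let $F\subseteq\R$ be finite. A word $w$ is \textbf{$F$-extremal} if, for every word $u$ ending in $w$, there is no negative $g\in F$ with $y(u)+\varrho^{|u|}g\in Y_{|u|}$.
\end{definition}

The next proof begins by choosing a word with the largest number of neighbours, a device of Schief \cite{Sc} that is also used in \cite{FL}.

\begin{lemma}\label{lem:extremal}
For every finite set $F$ there is an $F$-extremal word.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:carry} to $E=(D-D)\cup F$, increasing $M$ so that $e^{1/M}<\varrho^{-1}$. For a word $u$, let
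\[
\mathcal{N}(u)=\{\xi\in C(E):y(u)+\varrho^{|u|}\xi\in Y_{|u|}\}.
\]
Clearly $\mathcal{N}(u)\subseteq\mathcal{N}(vu)$. Choose $w_0$ with $|\mathcal{N}(w_0)|$ maximal, so that $\mathcal{N}(vw_0)=\mathcal{N}(w_0)$ for all $v$. For large $k$ put $u^{(0)}=w_00^k$, $n=|u^{(0)}|$ and $\ell=\lfloor e^{k/M}\rfloor-1$.

We claim the following. If $|z|=|v|+n$ and $y(z)=y(vu^{(0)})+\varrho^{|z|}g$, where $g$ is a sum of at most $\ell$ elements of $F$, then $y(z)=y(vu')$ for some $u'\in\A^n$. To see this, let $j=|vw_0|$. By Lemma \ref{lem:carry}, the number $\varrho^{-j}(y(z|j)-y(vw_0))$ lies in $C(E)$. It therefore lies in $\mathcal{N}(vw_0)=\mathcal{N}(w_0)$. Hence $y(z|j)=y(vw')$ for some $w'$ with $|w'|=|w_0|$, and the claim follows.

Suppose now that no word is $F$-extremal. We construct $u^{(1)},\dots,u^{(\ell)}\in\A^n$ and negative $g_1,\dots,g_\ell\in F$ with
\[
y(u^{(i)})=y(u^{(0)})+\varrho^n(g_1+\dots+g_i).
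\]
Given $u^{(i)}$ with $i<\ell$, there are a word $v$ and a negative $g_{i+1}\in F$ such that $y(vu^{(i)})+\varrho^{|v|+n}g_{i+1}\in Y_{|v|+n}$. By the claim this point has the form $y(vu^{(i+1)})$, as required.

We obtain $\ell$ distinct points of $Y_n$ in an interval of length $G\ell\varrho^n$, where $G=\max_{g\in F}|g|$. Let $h\geq0$ be the least integer with $\varrho^{-h}\geq G\ell$. For large $k$ we have $h\leq n$. Each of our points has the form $y+\varrho^{n-h}y'$, where $y'\in Y_h$ and $y\in Y_{n-h}$ lies in a fixed interval of length $2\varrho^{n-h}$. Lemma \ref{lem:count} gives
\[
\ell\leq\Lambda(n-h)|Y_h|\leq e^{o(k)}\ell^s.
\]
This is impossible, since $s<1$ and $\ell$ grows exponentially with $k$.
\end{proof}

\subsection{Paths}

\begin{definition}
Let $u\in\A^L$. A sequence of real numbers $t_0,\dots,t_L$ is a \textbf{path following $u$} if there is $v\in\A^L$, called its \textbf{companion}, such that
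\[
\varrho t_j=t_{j-1}+d_{v_j}-d_{u_j}\qquad\text{for }1\leq j\leq L.
\]
\end{definition}

Equivalently, $\varrho^jt_j=t_0+y(v|j)-y(u|j)$. Thus $t_j$ is the normalized position of a cylinder of $K+t_0$ relative to the cylinder $S_{u|j}(K)$. The point of the next result is that $Q$ does not depend on $L$.

\begin{proposition}\label{prop:key}
Given a finite set $F$ and numbers $\delta,R>0$, there is $Q$ with the following property. Let $T_0,\dots,T_L\subseteq[-R,R]$ satisfy $T_j-T_j\subseteq F$. Suppose that every word in $\A^L$ is followed by a path with $t_j\in T_j$ for all $j$. Then $T_j$ meets $[-\delta,\delta]$ for all but at most $Q$ values of $j$.
\end{proposition}

\begin{proof}
Let $w$ be $(C+F)$-extremal and choose $b\geq1$ with $(R+1)\varrho^b<\delta$. Let $\mathcal{J}$ be the set of $j$ with $|w|\leq j\leq L-b$ for which $T_j$ misses $[-\delta,\delta]$. To each $j\in\mathcal{J}$ we attach a subset $G_j$ containing a fixed proportion of $Y_L$, and we show that many of these subsets are disjoint.

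\textbf{Step 1:} Fix $j\in\mathcal{J}$. For each $u\in\A^j$ ending in $w$, choose a path following $u0^{L-j}$ as in the hypothesis. Let $v$ be its companion and put $u'=v|j$. Since
\[
t_j\leq t_j+y(v(j,j+b])=\varrho^bt_{j+b}<\delta,
\]
we must have $t_j<-\delta$. Also
\begin{equation}\label{eq:uu}
y(u)=y(u')+t_0-\varrho^jt_j.
\end{equation}
There are at most $|F|^2$ possible pairs $(t_0,t_j)$. So one pair is shared by a family $U_j$ of these words on which $y(u)$, and hence $y(u')$, takes at least $|Y_{j-|w|}|/|F|^2$ values. Let $\sigma_j\in T_0$ be the common value of $t_0$ and put
\[
G_j=\{y(u'0^bz):u\in U_j,\ z\in\A^{L-j-b}\}\subseteq Y_L.
\]
By \eqref{eq:finone} and the submultiplicativity of $|Y_n|$,
\[
|G_j|\geq\frac{|Y_{j-|w|}|\,|Y_{L-j-b}|}{|F|^2|C|}\geq c\,|Y_L|,\qquad\text{where }c^{-1}=|F|^2|C|(m+1)^{|w|+b}.
\]

\textbf{Step 2:} Suppose $j,k\in\mathcal{J}$, $j+b\leq k$ and $\sigma_j=\sigma_k=\sigma$. We claim that $G_j$ and $G_k$ are disjoint. If not, there is a point
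\[
x=y(u'0^bz)=y(\tilde u'0^b\tilde z)\qquad\text{with }u\in U_j,\ \tilde u\in U_k.
\]
Let $(t_i)$ and $(\tilde t_i)$ be the paths chosen for $u$ and $\tilde u$. By Lemma \ref{lem:carry}, the number $\xi=\varrho^{-j}(y(\tilde u'|j)-y(u'))$ lies in $C$. Therefore
\[
\varrho^{-j}\bigl(y(\tilde u|j)-y(u)\bigr)=\xi+t_j-\tilde t_j\in C+F.
\]
As $u$ ends in $w$, this number is not negative. Hence $y(\tilde u)\geq y(\tilde u|j)\geq y(u)$. On the other hand, $y(\tilde u')\leq x\leq y(u')+\varrho^{j+b}$. Using \eqref{eq:uu} for both words,
\begin{align*}
y(\tilde u)\leq y(\tilde u')+\sigma+R\varrho^k&\leq y(u')+\sigma+(R+1)\varrho^{j+b}\\
&=y(u)+\varrho^j\bigl(t_j+(R+1)\varrho^b\bigr)<y(u).
\end{align*}
This contradiction proves the claim.

It follows that at most $1/c$ members of $\mathcal{J}$ have a given residue modulo $b$ and a given value of $\sigma_j$. We may take $Q=|w|+b+b|F|/c$.
\end{proof}

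Our first application is a word at which every exact overlap splits in two.

\begin{corollary}\label{cor:cut}
There are a word $a$ and an integer $b\geq1$ such that every path in $C$ following $a0^b$ has $t_{|a|}=0$.
\end{corollary}

\begin{proof}
Choose $\delta>0$ with $C\cap[-\delta,\delta]=\{0\}$. Apply Proposition \ref{prop:key} with $T_j=C\setminus\{0\}$ for all $j$ and with $L>Q$. Its conclusion fails, so there is a word $w_*$ that is followed by no path in $C\setminus\{0\}$. Let $w$ be $C$-extremal, put $a=w_*w$, and choose $b$ with $\varrho^b\max C<\delta$.

Consider a path in $C$ following $a0^b$, with companion $v$, and let $j=|a|$. We have $t_i=0$ for some $i\leq|w_*|$. Then $y(v(i,j])=y(a(i,j])+\varrho^{j-i}t_j$, and $a(i,j]$ ends in $w$, so $t_j\geq0$. As in Step 1 above, $t_j\leq\varrho^bt_{j+b}<\delta$. Hence $t_j=0$.
\end{proof}

\textbf{Notation:} We fix such $a$ and $b$ for the rest of the paper and call $a0^b$ the \emph{cut word}.

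Suppose that $u$ ends in $a$, that $u'$ begins with $0^b$, and that $y(vv')=y(uu')$ with $|v|=|u|$ and $|v'|=|u'|$. The path following $uu'$ with companion $vv'$ and $t_0=0$ lies in $C$, by Lemma \ref{lem:carry}. The corollary then shows that $y(v)=y(u)$ and $y(v')=y(u')$. Consequently,
\begin{equation}\label{eq:cut}
P(uu')=P(u)P(u')\qquad\text{if $u$ ends in $a$ and $u'$ begins with $0^b$.}
\end{equation}

\section{Local Dimensions at Typical Points}\label{sec:typical}

\begin{definition}
A \textbf{positive block measure} of length $N$ is the law $\eta$ of a random infinite word $\omega$ whose consecutive blocks of length $N$ are independent and identically distributed, each word of $\A^N$ having positive probability.
\end{definition}

We will show that no translate of a typical cylinder carries much more mass than the weight of that cylinder. We begin with a single atom of $\mu_n$.

\begin{proposition}\label{prop:exact}
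Let $\eta$ be a positive block measure and let $\eps>0$. There is $c>0$ such that, for all $n$ and all $t\in\R$,
\[
\eta\bigl\{\omega:\mu_n(y(\omega|n)+t)>e^{\eps n}P(\omega|n)\bigr\}\leq c^{-1}e^{-cn}.
\]
\end{proposition}

\begin{proof}
We first fix some constants, none of which depends on $n$ or $t$. Choose $0<\eps'<1/2$ with $p_*^{-8\eps'}\leq e^\eps$. Choose a multiple $h$ of $N$ such that $\omega|h$ contains the cut word with probability greater than $1-\eps'$. Choose a multiple $H$ of $N$ with $h\leq\eps'H$, and put $\beta=\eps'/H$. Choose $\delta>0$ such that $2\delta$ is smaller than every non-zero number
\[
|\varrho\xi'-\xi-d|,\qquad \xi,\xi'\in C,\quad d\in D-D.
\]
Let $Q$ be given by Proposition \ref{prop:key} for $F=C$, this $\delta$ and $R=1$. It suffices to treat large $n$.

Call $(u,v)\in\A^n\times\A^n$ a \emph{solution} if $y(v)=y(u)+t$. A solution determines a path following $u$, with companion $v$, from $t_0=-t$ to $t_n=0$. Its terms are $t_j=y(u(j,n])-y(v(j,n])\in[-1,1]$. Let $T_j$ be the set of values of $t_j$ over all solutions. Subtracting the equations of two solutions and applying Lemma \ref{lem:carry} shows that $T_j-T_j\subseteq C$. Call $j$ \emph{aligned} if $T_j$ meets $[-\delta,\delta]$. This notion does not depend on $\omega$.

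\textbf{Case 1:} At least $\beta n$ indices are not aligned. Fix a multiple $L$ of $N$ with $L\geq4Q/\beta$ and consider the windows $(iL,(i+1)L]$ contained in $(0,n]$. For large $n$, at least $\beta n/(2L)$ of them contain more than $Q$ indices that are not aligned. For each such window, Proposition \ref{prop:key} gives a word of length $L$ that is followed by no path through the corresponding sets $T_j$. If $\omega$ has this word in that window, then $\omega|n$ belongs to no solution and $\mu_n(y(\omega|n)+t)=0$. The windows are independent and all words of length $L$ have positive probability. So the probability of avoiding all of these words is exponentially small.

\textbf{Case 2:} Fewer than $\beta n$ indices are not aligned. For aligned $j$, fix $t_j^*\in T_j\cap[-\delta,\delta]$. Given a solution, put $\xi_j=t_j-t_j^*\in C$. If $j-1$ and $j$ are both aligned, then
\[
|\varrho\xi_j-\xi_{j-1}-(d_{v_j}-d_{u_j})|=|t_{j-1}^*-\varrho t_j^*|\leq2\delta,
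\]
so the left side is zero. Thus, along any run of aligned indices, $(\xi_j)$ is a path in $C$ following the corresponding part of $u$, with the corresponding part of $v$ as companion.

Let $u=\omega|n$. Call a window $(iH,(i+1)H]\subseteq(0,n]$ \emph{good} if all indices in $[iH,(i+1)H]$ are aligned and the cut word occurs in $u$ both within the first $h$ and within the last $h$ letters of the window. By Corollary \ref{cor:cut}, two such occurrences determine indices $j<j'$, with $j'-j\geq H-2h$, at which $\xi_j=\xi_{j'}=0$ for every solution $(u,v)$. Hence
\[
y(v(j,j'])=y(u(j,j'])\qquad\text{for every solution }(u,v).
\]
Sum $p_v$ over all $v$ that satisfy these equations, one for each good window. Together with \eqref{eq:P}, this gives
\[
\mu_n(y(u)+t)\leq\prod_{\text{good windows}}P(u(j,j'])\leq p_*^{-n'}P(u),
\]
where $n'$ is the number of letters outside the intervals $(j,j']$.

At most $2\beta n$ windows fail the condition on alignment. By Chernoff's bound, outside an event of exponentially small probability, at most $3\eps'n/H$ windows fail the condition on the cut word. In that case
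\[
n'\leq H+2\beta nH+3\eps'n+2hn/H\leq8\eps'n,
\]
and so $\mu_n(y(u)+t)\leq e^{\eps n}P(u)$.
\end{proof}

A ball may contain atoms at exponentially many possible displacements $t$, so we cannot simply sum this estimate over $t$. We encode it instead in a self-similar measure on $K-K$. Shmerkin's theorem was used to bound slices in \cite{Sh}, and was applied to block measures in \cite{BF,JR}. Here a small fractional moment keeps the auxiliary measure within the range $\gamma\leq1$ of Proposition \ref{prop:frost}.

\begin{theorem}\label{thm:typical}
Let $\eta$ be a positive block measure and let $\eps>0$. There is $c>0$ such that, for all $n$ and all $t\in\R$,
\[
\eta\bigl\{\omega:\mu\bigl(B(y(\omega|n)+t,2\varrho^n)\bigr)>e^{\eps n}P(\omega|n)\bigr\}\leq c^{-1}e^{-cn}.
\]
\end{theorem}

\begin{proof}
It is enough to prove this with $3\eps$ in place of $\eps$. Let $c_0$ be the constant of Proposition \ref{prop:exact}. Since $s<1$, we can choose $0<\kappa<1$ with
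\[
p_*^{-\kappa}<\min(e^{c_0},\varrho^{s-1}).
\]
Let $L$ be a large multiple of $N$ and put $\lambda=\varrho^L$. For $z\in Y_L-Y_L$ define
\[
\Phi(z)=\int\left(\frac{\mu_L(y(\omega|L)+z)}{P(\omega|L)}\right)^{\kappa}d\eta(\omega),
\]
and let $\|\Phi\|=\sum_z\Phi(z)$. The integrand is at most $p_*^{-\kappa L}$, and for each $\omega$ it is non-zero for only $|Y_L|$ values of $z$. By Proposition \ref{prop:exact} and Lemma \ref{lem:count}, we can fix $L$ so large that
\[
\Phi(z)\leq e^{\kappa\eps L}+c_0^{-1}e^{-c_0L}p_*^{-\kappa L}\leq\frac{e^{2\kappa\eps L}}{|C|},\qquad \|\Phi\|\leq|Y_L|\,p_*^{-\kappa L}\leq\lambda^{-1}.
\]
Let $X_1$ have law $\Phi/\|\Phi\|$ and define $\gamma$ by $\lambda^\gamma=e^{2\kappa\eps L}/\|\Phi\|$. Then $\gamma\leq1$, and Proposition \ref{prop:frost} gives, uniformly in $t$,
\begin{equation}\label{eq:theta}
\|\Phi\|^k\,\theta_k(B(t,4\lambda^k))\leq e^{2\kappa\eps Lk+o(k)}.
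\end{equation}

Let $k=\lfloor n/L\rfloor$ and let $u^{(1)},\dots,u^{(k)}$ be the first $k$ blocks of length $L$ in $\omega$. By \eqref{eq:ss},
\[
\mu\bigl(B(y(\omega|n)+t,2\varrho^n)\bigr)\leq\mu_{kL}\bigl(B(y(\omega|kL)+t,4\lambda^k)\bigr).
\]
Expanding the right side block by block and using \eqref{eq:P}, we obtain
\[
\frac{\mu\bigl(B(y(\omega|n)+t,2\varrho^n)\bigr)}{P(\omega|n)}\leq p_*^{-L}\sum_{z_1,\dots,z_k}\ \prod_{i=1}^k\frac{\mu_L(y(u^{(i)})+z_i)}{P(u^{(i)})},
\]
where the sum is over $z_i\in Y_L-Y_L$ with $\sum z_i\lambda^{i-1}\in B(t,4\lambda^k)$. Raise both sides to the power $\kappa$, use the subadditivity of $x\mapsto x^\kappa$, and integrate. The blocks are independent, so the $\kappa$th moment of the left side is at most
\[
p_*^{-\kappa L}\sum_{z_1,\dots,z_k}\prod_{i=1}^k\Phi(z_i)=p_*^{-\kappa L}\|\Phi\|^k\,\theta_k(B(t,4\lambda^k)).
\]
By \eqref{eq:theta} and Markov's inequality, the ratio exceeds $e^{3\eps n}$ with probability at most $e^{-\kappa\eps n+o(n)}$, uniformly in $t$.
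\end{proof}

\begin{corollary}
Let $\eta$ be a positive block measure. For $\eta$-almost every $\omega$,
\[
\dim_{loc}\mu(\pi(\omega))=\lim_{n\to\infty}\frac{\log P(\omega|n)}{n\log\varrho}.
\]
If there are no exact overlaps and $\eta$ is the Bernoulli measure with probabilities $\eta_j>0$, this equals $\sum\eta_j\log p_j/\log\varrho$.
\end{corollary}

\begin{proof}
The limit exists by the subadditive ergodic theorem. Now combine \eqref{eq:P}, Theorem \ref{thm:typical} with $t=0$, and the Borel--Cantelli lemma.
\end{proof}

\section{Local Dimensions at Principal Points}\label{sec:main}

\subsection{The principal set and its spectrum}

\begin{definition}
Let $K_0=K\cap[0,d_1]$. The \textbf{principal set} is $K_*=\bigcup_vS_v(K_0)$, where the union is over all finite words, including the empty word.
\end{definition}

If $\varrho^k\leq d_1$, then $K_*$ contains $\pi(\omega)$ whenever $0^k$ occurs in $\omega$. So $K_*$ is dense in $K$ and has full $\mu$ measure. It plays the part that the truly essential class plays in \cite{HHN}.

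Call a word \emph{complete} if it has the form $0^bua$. For $n\geq b+|a|$, let $W_n\subseteq Y_n$ be the set of values of $y$ on the complete words of length $n$. By \eqref{eq:cut} and the discussion before it, concatenation gives an injection $W_n\times W_{n'}\to W_{n+n'}$ under which weights multiply. Hence the sums below are supermultiplicative, and the limit
\begin{equation}\label{eq:tau}
\tau(q)=\lim_{n\to\infty}\frac{\log\sum_{y\in W_n}\mu_n(y)^q}{n\log\varrho}
\end{equation}
exists for every $q\in\R$. It is finite and concave in $q$. Put
\[
f(\alpha)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac{\log\bigl|\{y\in W_n:\varrho^{n(\alpha+\eps)}\leq\mu_n(y)\leq\varrho^{n(\alpha-\eps)}\}\bigr|}{n|\log\varrho|},
\]
with the convention $\log0=-\infty$.

\begin{lemma}\label{lem:legendre}
We have $f=\tau^*$ and $\tau(q)=\min_\alpha(q\alpha-f(\alpha))$. The function $f$ is non-negative on the closed interval
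\[
I=\Bigl[\lim_{q\to\infty}\tau(q)/q,\ \lim_{q\to-\infty}\tau(q)/q\Bigr]
\]
and equals $-\infty$ elsewhere.
\end{lemma}

\begin{proof}
By definition $f$ is upper semicontinuous and bounded above, is non-negative where finite, and equals $-\infty$ outside $[0,\log p_*/\log\varrho]$. It is also concave. Indeed, take families in $W_n$ and $W_{n'}$ that nearly realize $f(\alpha)$ and $f(\alpha')$. Concatenate $k$ members of the first with $k'$ members of the second, where $k,k'\to\infty$ and $kn/(kn+k'n')\to t$. Cardinalities and weights multiply, so $f(t\alpha+(1-t)\alpha')\geq tf(\alpha)+(1-t)f(\alpha')$.

Grouping the terms of \eqref{eq:tau} according to a finite cover of $[0,\log p_*/\log\varrho]$ by short intervals gives $\tau(q)=\min_\alpha(q\alpha-f(\alpha))$. Legendre duality then gives $f=\tau^*$. The set $\{f\geq0\}$ is a compact interval, and letting $q\to\pm\infty$ identifies its endpoints.
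\end{proof}

\subsection{Main Results}

We first construct points with a prescribed local dimension.

\begin{proposition}\label{prop:lower}
For every $\alpha\in I$, the set $K(\alpha)\cap K_0$ is non-empty and has Hausdorff dimension at least $f(\alpha)$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} We choose a sequence of block measures. By the definition of $f$, there are $N_k\to\infty$ and non-empty sets $U_k\subseteq\A^{N_k}$ with the following properties. Each member of $U_k$ has the form $az0^b$, where $z$ is complete and $P(z)=\varrho^{N_k(\alpha+o(1))}$ uniformly as $k\to\infty$. Moreover, $y$ is injective on $U_k$ and $|U_k|\geq\varrho^{-N_k(f(\alpha)-o(1))}$.

Let $\eta_k$ be the positive block measure of length $N_k$ in which a block is drawn uniformly from $\A^{N_k}$ with probability $1/(k+|U_k|)$, and uniformly from $U_k$ otherwise. The value of $y$ on one block then has largest atom at most $2/|U_k|$.

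Outside an event whose probability is exponentially small in $\ell$, at most a proportion $2/k$ of the full blocks of $\omega|\ell$ lie outside $U_k$. Each block $az0^b\in U_k$ contains the cut word at both ends. By \eqref{eq:cut}, $P(\omega|\ell)$ is therefore at most the product of the weights $P(z)$ over these blocks. By \eqref{eq:P}, it is at least this product times a factor $p_*$ for each remaining letter. Combining these bounds with Theorem \ref{thm:typical}, we find $\eps_k\to0$ and $c_k>0$ such that, for all $\ell$ and $t$, the inequalities
\begin{equation}\label{eq:stage}
P(\omega|\ell)\geq\varrho^{\ell(\alpha+\eps_k)},\qquad \mu\bigl(B(y(\omega|\ell)+t,2\varrho^\ell)\bigr)\leq\varrho^{\ell(\alpha-\eps_k)}
\end{equation}
both hold outside a set of $\eta_k$-measure at most $c_k^{-1}e^{-c_k\ell}$.

\textbf{Step 2:} We join these measures together. Since $\Lambda(n)=e^{o(n)}$, we can choose integers $n_1<n_2<\cdots$ such that $\varrho^{n_1}\leq d_1$, $N_k$ divides $n_{k+1}-n_k$, $n_k\geq kN_k$, $n_{k+1}\geq(k+1)n_k$, and
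\[
\Lambda(n_k)\sum_{\ell\geq n_k/k}c_k^{-1}e^{-c_k\ell}\leq2^{-k}.
\]
Let $\omega$ be the random word that begins with $0^{n_1}$ and whose segments $\omega(n_k,n_{k+1}]$ are independent and drawn according to $\eta_k$. Then $x=\pi(\omega)\in K_0$.

Let $n=n_k+\ell$ with $n_k/k\leq\ell\leq n_{k+1}-n_k$, and expand $\mu(B(x,\varrho^n))$ by \eqref{eq:ss} at level $n_k$. A point $y\in Y_{n_k}$ contributes only if $y+[0,\varrho^{n_k}]$ meets $B(x,\varrho^n)$. All such intervals lie in $B(x,2\varrho^{n_k})$, so the contributing points have total mass at most $\mu(B(x,2\varrho^{n_k}))$. Each of them lies in $B(y(\omega|n_k),2\varrho^{n_k})$ and contributes at most
\[
\mu_{n_k}(y)\,\mu\bigl(B(y(\omega(n_k,n])+t,2\varrho^\ell)\bigr),\qquad t=\varrho^{-n_k}(y(\omega|n_k)-y).
\]
Thus $t$ belongs to a set of at most $\Lambda(n_k)$ numbers determined by $\omega|n_k$. Condition on $\omega|n_k$ and apply \eqref{eq:stage} for each of these numbers. By the Borel--Cantelli lemma, almost surely, for all large $k$ and all $n$ as above,
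\begin{equation}\label{eq:glue}
P(\omega|n)\geq P(\omega|n_k)\varrho^{\ell(\alpha+\eps_k)},\qquad \mu(B(x,\varrho^n))\leq\mu(B(x,2\varrho^{n_k}))\varrho^{\ell(\alpha-\eps_k)}.
\end{equation}

Fix $i$ with $\varrho^{-i}\geq2$. Take $n=n_{k+1}$ in the first inequality and $n=n_{k+1}-i$ in the second. As $n_k=o(n_{k+1})$, the trivial bounds $P(\omega|n_k)\geq p_*^{n_k}$ and $\mu\leq1$ give
\[
P(\omega|n_{k+1})\geq\varrho^{n_{k+1}(\alpha+o(1))},\qquad\mu(B(x,2\varrho^{n_{k+1}}))\leq\varrho^{n_{k+1}(\alpha-o(1))}.
\]
Substituting these back into \eqref{eq:glue} and using \eqref{eq:P}, we get $\mu(B(x,\varrho^n))=\varrho^{n(\alpha+o(1))}$ for $(1+1/k)n_k\leq n\leq n_{k+1}$. The remaining $n$ follow by monotonicity. So $x\in K(\alpha)$ almost surely.

\textbf{Step 3:} Let $\nu$ be the law of $x$ and let $n$ be the end of a block. By \eqref{eq:finone}, the largest atom of $y(\omega|n)$ is at most the product of the numbers $2|C|/|U_k|$, one for each block of $\omega|n$. This product is at most $\varrho^{n(f(\alpha)-o(1))}$. Hence, for all $x'\in\R$,
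\[
\nu(B(x',\varrho^n))\leq\Lambda(n)\varrho^{n(f(\alpha)-o(1))}=\varrho^{n(f(\alpha)-o(1))}.
\]
The ratio of consecutive block ends tends to $1$, so the mass distribution principle completes the proof.
\end{proof}

\begin{lemma}\label{lem:upper}
For every $q\in\R$ we have $\Theta_{K_0}(q,r)\leq r^{\tau(q)-o(1)}$ as $r\to0$. The same bound holds for $\Theta_K(q,r)$ if $q\geq0$ or if there are no exact overlaps.
\end{lemma}

\begin{proof}
The map $y(u)\mapsto y(0^bua)$ is a bijection from $Y_n$ onto $W_{n+b+|a|}$.

Suppose $q\geq0$ and $\varrho^{n+1}<r\leq\varrho^n$. For $x\in K$, let $y(u)$ be a heaviest atom of $\mu_n$ in $B(x,2\varrho^n)$. Then
\[
\mu(B(x,r))\leq\Lambda(n)P(u)\leq\Lambda(n)\,p_*^{-b-|a|}P(0^bua).
\]
In a family of disjoint balls each atom is selected boundedly many times. The bound follows from Lemma \ref{lem:count} and \eqref{eq:tau}.

Suppose $q<0$ and $\varrho^n\leq r<\varrho^{n-1}$. Let $x\in K_0$ and choose $u\in\A^n$ with $x\in S_u(K)$. Only $S_0(K)$ meets $(-\infty,d_1)$, so $\mu(S_0(X))=p_0\mu(X)$ for $X\subseteq(-\infty,d_1/\varrho)$. For small $r$ this can be applied $b$ times, starting from $X=B(x,r)$. Since $S_u(K)\subseteq B(x,r)$, we get
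\[
\mu(B(x,r))\geq\mu\bigl(S_{0^b}(B(x,r))\bigr)\geq P(0^bua).
\]
Disjoint balls give distinct points $y(u)$, so the bound again follows from \eqref{eq:tau}. If there are no exact overlaps, then $\mu(B(x,r))\geq p_u\geq P(0^bua)$ for every $x\in K$, and the same argument applies to $K$.
\end{proof}

We can now prove the main theorem. We repeat the standing assumptions in its statement, and write $\dim_P$ for packing dimension.

\begin{theorem}\label{thm:main}
Let $\mu$ be the self-similar measure associated with the maps $S_j(x)=\varrho x+d_j$ and any positive probabilities. Assume that $\varrho$ is hyperbolic, that the system has exponentially separated differences, and that $\dim_HK<1$. Then the following hold.
\begin{enumerate}
\item For every $q\in\R$,
\[
\lim_{r\to0}\frac{\log\Theta_{K_0}(q,r)}{\log r}=\tau(q),
\]
and $\tau(q)=\tau_\mu(q)$ for $q\geq0$.
\item The set of local dimensions of $\mu$ at points of $K_*$ is the closed interval $I$. So are the sets of upper and of lower local dimensions.
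\item For every $\alpha\in I$,
\[
\dim_H(K(\alpha)\cap K_*)=\dim_P(K(\alpha)\cap K_*)=\tau^*(\alpha).
\]
\end{enumerate}
Parts (2) and (3) also hold with $K_0$ in place of $K_*$.
\end{theorem}

\begin{proof}
We recall a standard estimate. For $X\subseteq K$, let $X(\alpha,q)$ be the set of $x\in X$ with $\overline{\dim}_{loc}\mu(x)\leq\alpha$ if $q\geq0$, and with $\underline{\dim}_{loc}\mu(x)\geq\alpha$ if $q<0$. For each $\eps>0$, this is a countable union of sets on which $\mu(B(x,r))^q\geq r^{q\alpha+\eps}$ for all $r$ below a fixed threshold. At most $r^{-q\alpha-\eps}\Theta_X(q,r)$ disjoint balls of radius $r$ can be centred in such a set. Therefore, if $X(\alpha,q)$ is non-empty,
\begin{align}
\dim_PX(\alpha,q)&\leq q\alpha-\liminf_{r\to0}\log\Theta_X(q,r)/\log r,\label{eq:dimP}\\
\dim_HX(\alpha,q)&\leq q\alpha-\limsup_{r\to0}\log\Theta_X(q,r)/\log r.\label{eq:dimH}
\end{align}

Since $\mu(B(S_v(x),\varrho^{|v|}r))\geq p_v\mu(B(x,r))$, the upper and lower local dimensions at $S_v(x)$ do not exceed those at $x$. Hence $K(\alpha)\cap K_*$ is contained in $\bigcup_vS_v(K_0(\alpha,q))$ when $q<0$. It is contained in $K(\alpha,q)$ when $q\geq0$. By \eqref{eq:dimP} and Lemma \ref{lem:upper}, its packing dimension is at most $q\alpha-\tau(q)$ for every $q$, and so at most $\tau^*(\alpha)$. Together with Proposition \ref{prop:lower} and Lemma \ref{lem:legendre}, this proves (3).

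Apply Lemma \ref{lem:upper} to a single ball. Letting $q\to\infty$ shows that $\underline{\dim}_{loc}\mu\geq\min I$ on $K$. Letting $q\to-\infty$ shows that $\overline{\dim}_{loc}\mu\leq\max I$ on $K_0$, and hence on $K_*$. Every $\alpha\in I$ is attained in $K_0$ by Proposition \ref{prop:lower}. This proves (2).

Finally, Proposition \ref{prop:lower} and \eqref{eq:dimH} give
\[
\limsup_{r\to0}\frac{\log\Theta_{K_0}(q,r)}{\log r}\leq\min_{\alpha\in I}(q\alpha-f(\alpha))=\tau(q).
\]
Since $\Theta_K\geq\Theta_{K_0}$, this and Lemma \ref{lem:upper} prove (1).
\end{proof}

\begin{corollary}\label{cor:free}
Assume that $\varrho$ is hyperbolic, that $(m+1)\varrho<1$, and that the system has exponentially separated differences and no exact overlaps. Then, for all positive probabilities,
\[
\tau_\mu(q)=\frac{\log\sum_jp_j^q}{\log\varrho}\qquad\text{for every }q\in\R,
\]
and the lower limit defining $\tau_\mu$ is a limit. The set of all local dimensions of $\mu$ is
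\[
\left[\frac{\log\max_jp_j}{\log\varrho},\ \frac{\log\min_jp_j}{\log\varrho}\right],
\]
and $\dim_HK(\alpha)=\dim_PK(\alpha)=\tau_\mu^*(\alpha)$ for every $\alpha$ in this interval.
\end{corollary}

\begin{proof}
Here $\dim_HK<1$ and $P(u)=p_u$, so \eqref{eq:tau} gives $\tau(q)=\log\sum p_j^q/\log\varrho$. Lemma \ref{lem:upper} now applies to $K$ for all $q$, and we can take $X=K$ throughout the preceding proof.
\end{proof}

In many of the examples in \cite{HHM,HHN,HL} the support is an interval and the local dimension at an endpoint is isolated. The situation is different when $\dim_HK<1$.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:main}, the number $\dim_{loc}\mu(0)=\log p_0/\log\varrho$ belongs to $I$. It is therefore not isolated in the set of local dimensions, unless $I$ is a single point.
\end{corollary}

\begin{proof}
We have $0\in K_0$, and $\mu([0,\varrho r])=p_0\mu([0,r])$ for small $r$.
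\end{proof}

\section{Examples}\label{sec:examples}

In this section we drop the standing assumptions. We also drop the normalization of $K$, which does not affect Definition \ref{def:hyp}. The separation assumption can be checked by known arguments. Part (1) below uses the argument of Solomyak and Shmerkin given in the proof of \cite[Thm. 1.6]{Ho}.

\begin{proposition}\label{prop:sep}
\leavevmode
\begin{enumerate}
\item Suppose that $\varrho$ is algebraic and $d_j=a_j+b_j\zeta$, where $a_j,b_j$ are real algebraic numbers and $\zeta$ is any real number. Then the system has exponentially separated differences. This covers all algebraic digits and, after rescaling, all systems of three maps with algebraic ratio.
\item Fix any digits. For all $\varrho\in(0,1)$ outside a set of Hausdorff dimension zero, $\varrho$ is hyperbolic and the system has exponentially separated differences and no exact overlaps.
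\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose not, and let $c>0$ be small. For all large $n$, two distinct points of $Y_n-Y_n$ differ by a number $A_n+B_n\zeta$ of modulus less than $c^n$. Here $A_n$ and $B_n$ are polynomials in $\varrho$ of degree less than $n$, with coefficients in a fixed finite set of algebraic numbers. By Liouville's inequality there is $c_0>0$, independent of $c$, such that each of $A_n$, $B_n$ and $A_nB_{n+1}-A_{n+1}B_n$ is either zero or of modulus at least $c_0^n$.

Take $c<c_0$. Then $B_n\neq0$, and
\[
A_nB_{n+1}-A_{n+1}B_n=(A_n+B_n\zeta)B_{n+1}-(A_{n+1}+B_{n+1}\zeta)B_n=O(c^n),
\]
so this number vanishes for large $n$. Thus $A_n/B_n$ is eventually constant. It tends to $-\zeta$, so $A_n+B_n\zeta=0$ for large $n$, a contradiction.

(2) Hochman \cite[Thm. 1.8]{Ho} considers real analytic families of systems, over a compact parameter interval, in which distinct infinite words give distinct functions of the parameter. He shows that, outside a set of parameters of dimension zero, distinct words of length $n$ give exponentially separated points for infinitely many $n$. Apply this to the maps $\varrho x+e$, $e\in D-D$, on compact subintervals of $(0,1)$. The conclusion also rules out exact overlaps, since $D\subseteq D-D$. Finally, only countably many $\varrho$ fail to be hyperbolic.
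\end{proof}

\begin{example}
Take the digits $\{0,1,3\}$ and any rational $\varrho\in(1/4,1/3)$. The denominator of $\varrho$ exceeds $3$, so $\varrho$ is not a root of a non-zero polynomial with coefficients in $D-D=\{-3,\dots,3\}$. Hence there are no exact overlaps, and Corollary \ref{cor:free} gives the whole spectrum for all probabilities.

These systems are not of finite type. Since $\varrho^{-1}$ is less than $4$ and is not a Pisot number, a theorem of Feng \cite{F16} says that the values at $\varrho^{-1}$ of polynomials with these coefficients are dense in $\R$. So the relative positions of cylinders accumulate at $0$, and even the weak separation condition fails.
\end{example}

\begin{example}
Choose at least two, but fewer than $N$, points $z_j\in\{0,\dots,N-1\}^2$, and let $\nu$ be a self-similar measure for the planar maps $z\mapsto(z+z_j)/N$. For irrational $\zeta$, the image of $\nu$ under $(x_1,x_2)\mapsto x_1+\zeta x_2$ comes from a system with no exact overlaps. By Proposition \ref{prop:sep} and Corollary \ref{cor:free}, \emph{every} such projection has the same $L^q$-spectrum, for all real $q$, and the same dimension spectrum as $\nu$.
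\end{example}

\begin{example}
Exact and approximate overlaps may occur together. Let $S_d(x)=x/10+d$ for $d\in\{0,\zeta,1,10\}$, where $\zeta=\sum_{k\geq1}10^{-k^2}$. Then $S_1\circ S_0=S_0\circ S_{10}$, while truncating the series for $\zeta$ shows that the weak separation condition fails. Theorem \ref{thm:main} applies for all probabilities.
\end{example}

The last two examples show that two features of Theorem \ref{thm:main} are necessary.

\begin{example}
The principal set cannot be replaced by $K$ when there are exact overlaps. Let $S_d(x)=x/6+d$ for $d\in\{0,1,6,11,12\}$. Give the digit $6$ probability $p$ and each of the other digits probability $p'>p$. The assumptions of Theorem \ref{thm:main} hold. The set $S_6(K)$ is disjoint from the other four pieces, so the local dimension at the fixed point of $S_6$ is $|\log p|/\log6$.

On the other hand,
\[
S_d\circ S_6=S_{d+1}\circ S_0\ \ (d=0,11),\qquad S_d\circ S_6=S_{d-1}\circ S_{12}\ \ (d=1,12).
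\]
So once a different digit has appeared in a word, all later occurrences of $6$ can be removed. By \eqref{eq:P}, every other point of $K$ has upper local dimension at most $|\log p'|/\log6$. Thus the set of all local dimensions has an isolated point and is not an interval.
\end{example}

\begin{example}
The hypothesis $\dim_HK<1$ cannot be omitted. The $3$-fold convolution of the Cantor measure has ratio $1/3$ and rational digits, so it satisfies both conditions of Definition \ref{def:hyp}. Its local dimension at the principal point $0$ is isolated \cite{HL}.
\end{example}

\begin{remark}
We do not know whether hyperbolicity is needed. It enters only through Lemma \ref{lem:carry}, but the proof of Proposition \ref{prop:key} depends on that lemma in an essential way. We also leave open the extension of Corollary \ref{cor:free} to unequal contraction ratios, where \cite{BSS} gives the dimension spectrum for almost all translations.
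\end{remark}

\end{document}
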